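\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\tn}{|\!|\!|}

\begin{document}

\begin{center}
\Large\bf Nonlocal elliptic problems in plane and dihedral angles:
solvability without the Green formula
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Gurevich's Fredholm criterion for nonlocal elliptic
problems with a parameter in plane angles, and of the resulting solvability
theorems in dihedral angles. A right regularizer, built in three steps, replaces
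the Green formula and the adjoint transmission problems. An example shows that
one of the known sufficient conditions has to be amended in dimension three.
\end{abstract}

\tableofcontents

\section*{Introduction}

If the support of the nonlocal terms of an elliptic problem reaches the boundary,
the theory in a bounded domain rests on model problems in weighted spaces
(see \cite{Sk86,Sk90,GS}). A model problem gives rise to three objects: an operator
$\cL$ in dihedral angles, operators $\cL(\theta)$ in plane angles depending on a
unit vector $\theta$, and an operator-valued function $\tilde\cL(\lambda)$ on arcs.

A.L.~Skubachevskii \cite{Sk90} proved that $\cL(\theta)$ is
Fredholm\footnote{That is, its kernel is finite-dimensional and its range is closed
and of finite codimension.} if a certain line is free of eigenvalues both of
$\tilde\cL(\lambda)$ and of its analogue with the nonlocal terms deleted.
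P.L.~Gurevich \cite{G} (see also \cite{G02}) removed the second assumption. He
thus obtained a necessary and sufficient condition \cite[Theorem~9.1]{G}, and he
also related the solvability of $\cL$ to that of $\cL(\theta)$
\cite[Theorems~9.2, 9.3]{G}. Besides the results of \cite{Sk90}, his proof requires
a Green formula, a parallel theory of nonlocal transmission problems, and a
regularity theorem for the adjoint operator (\S\S4--8 and Appendix~A of \cite{G}).
The later paper \cite[Theorems~2.1, 2.2]{GS} takes these results from \cite{G}.
We know of no other proof, although we have not been able to compare our argument
with the exposition in the monograph \cite{Sk08}.

Here we return to regularizers, but we never invert the local problem in an angle.
We solve the nonlocal problem near the vertex, then the equation in the whole plane,
and then correct the boundary values by solving problems in half-planes. The last
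correction is concentrated near the sides, so the nonlocal terms vanish on it, and
the process stops. No adjoint boundary value problem appears, and no result of
\cite{G} or \cite{Sk90} is used. From elliptic theory we need only the classical
local estimate \eqref{classical} and the solvability of constant-coefficient
problems in a half-plane.

In this way we obtain 1) the Fredholm criterion for $\cL(\theta)$
(Theorem~\ref{thFred}); 2) the solvability theorems for $\cL$
(Theorems~\ref{thIso} and~\ref{thSuff}). Theorems~\ref{thFred} and~\ref{thIso}
contain Theorems~9.1 and~9.3 of \cite{G} in full. Theorem~\ref{thSuff} is
Theorem~9.2 of \cite{G} if the dimension $n$ is at least $4$. For $n=3$ the
statement in \cite{G} is false, and Theorem~\ref{thSuff} is its corrected form.

Several ideas below are borrowed. Treating the nonlocal terms by interior theory
before turning to the boundary is Skubachevskii's method \cite{Sk86,Sk90}.
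Regularizers for nonlocal problems in bounded domains are constructed in
\cite{Sk86,GS}. The Mellin transform is used as by V.A.~Kondrat'ev \cite{K}, and the
Fourier transform along the edge as by V.G.~Maz'ya and B.A.~Plamenevskii \cite{MP}.
Deriving estimates with a parameter from estimates without one, by inserting an
exponential, is a device of S.~Agmon.

In \S\ref{sStat} we state the problems. A priori estimates are proved in
\S\ref{sApr} and applied in \S\ref{sCone} to the problem with zero parameter.
The regularizer is constructed in \S\ref{sReg}, and \S\ref{sMain} contains the main
results. The three-dimensional example is given in \S\ref{sEx}. Two elementary
lemmas on weighted spaces are placed in the Appendix.

\section{Nonlocal boundary value problems and weighted spaces}\label{sStat}

\subsection{Problems in dihedral angles.}
Let $n\ge3$ and $x=(y,z)\in\R^2\times\R^{n-2}$, and let $r,\varphi$ be the polar
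coordinates of $y$. For $j=1,\dots,N$, let $K_j=\{r>0,\ \varphi\in I_j\}$ be an open
angle of opening less than $2\pi$, with sides $\gamma_{j\sigma}$, $\sigma=1,2$. Put
$\Omega_j=K_j\times\R^{n-2}$ and $\Gamma_{j\sigma}=\gamma_{j\sigma}\times\R^{n-2}$.
For $U=(U_1,\dots,U_N)$ we study the problem
\begin{gather}
 \cP_j(D)U_j=f_j\quad\text{in }\Omega_j,\label{eqP}\\
 \cB_{j\sigma\mu}(D)U\equiv B_{j\sigma\mu}(D)U_j|_{\Gamma_{j\sigma}}
 +\sum_{s\in S_{j\sigma}}(B_{\mu s}(D)U_{j_s})(\cG_sy,z)|_{\Gamma_{j\sigma}}
 =g_{j\sigma\mu},\label{eqB}
\end{gather}
where $\mu=1,\dots,m$, $D=(D_y,D_z)=-i\nabla$, and the $S_{j\sigma}$ are disjoint
finite sets. All differential operators are homogeneous, with constant complex
coefficients. The order of $\cP_j$ is $2m$. The operators $B_{j\sigma\mu}$ and
$B_{\mu s}$, $s\in S_{j\sigma}$, have order $m_{j\sigma\mu}\le2m-1$. Each $\cG_s$ is
a rotation followed by a dilation with coefficient $\chi_s>0$. Up to the labelling
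of the nonlocal terms, this is the problem of \cite{G}, and our assumptions are
the same.

\begin{condition}\label{cEll}
Each $\cP_j$ is properly elliptic. Each system $\{B_{j\sigma\mu}\}_{\mu=1}^m$ is
normal and covers $\cP_j$ on $\Gamma_{j\sigma}$ {\rm(see \cite[Chapter 2, \S1]{LM})}.
\end{condition}

\begin{condition}\label{cIn}
For $s\in S_{j\sigma}$, the ray $\cG_s\gamma_{j\sigma}$ lies in the open angle
$K_{j_s}$.
\end{condition}

Let $W^k$ denote the $L_2$-Sobolev spaces. For an angle $K$, the dihedral angle
$\Omega=K\times\R^{n-2}$, an integer $k\ge0$, and $a\in\R$, put
\begin{align}
 \|U\|_{H_a^k(\Omega)}^2&=\sum_{|\alpha|\le k}\int_\Omega
 r^{2(a-k+|\alpha|)}|D^\alpha U|^2dx,\notag\\
 \|u\|_{E_a^k(K)}^2&=\sum_{|\alpha|+p\le k}\int_K
 r^{2(a-k+|\alpha|+p)}|D_y^\alpha u|^2dy\qquad(p=0,1,\dots).\label{eqE}
\end{align}
The norm of $H_a^k(K)$ consists of the terms of \eqref{eqE} with $p=0$. The total
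weight of $|D_y^\alpha u|^2$ in \eqref{eqE} is comparable to
$r^{2a}(r^{2(|\alpha|-k)}+1)$, so $E_a^k(K)$ is the space used in \cite{G}. Each space
consists of all functions with finite norm. Truncation and mollification show that
smooth functions with compact support disjoint from $\{r=0\}$ are dense.

The trace spaces $H_a^{k-1/2}$ and $E_a^{k-1/2}$ on a side carry the quotient norms.
When convenient, we denote a trace and its extension of least norm by the same letter.

Throughout, $b\in\R$ is fixed, $l\ge0$ is an integer, and
$$
 a=b+l,\qquad h=b+1-2m,\qquad l_{j\sigma\mu}=l+2m-m_{j\sigma\mu}.
$$
Problem \eqref{eqP}, \eqref{eqB} defines the bounded operator
$$
 \cL:\ \prod_jH_a^{l+2m}(\Omega_j)\to\prod_jH_a^l(\Omega_j)\times
 \prod_{j,\sigma,\mu}H_a^{l_{j\sigma\mu}-1/2}(\Gamma_{j\sigma}).
$$

\subsection{Problems in plane angles and on arcs.}
Replacing $D_z$ by $\theta\in S^{n-3}=\{\theta\in\R^{n-2}:|\theta|=1\}$, we get the
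operator $\cL(\theta)=\{\cP_j(D_y,\theta),\cB_{j\sigma\mu}(D_y,\theta)\}:X\to Y$, where
$$
 X=\prod_jE_a^{l+2m}(K_j),\qquad
 Y=\prod_jE_a^l(K_j)\times\prod_{j,\sigma,\mu}E_a^{l_{j\sigma\mu}-1/2}(\gamma_{j\sigma}).
$$
It is bounded. Indeed, $D_y^\alpha:E_a^k\to E_a^{k-|\alpha|}$ and the embedding
$E_a^{k+1}\subset E_a^k$ are bounded, and a nonlocal term is extended from
$\gamma_{j\sigma}$ to $K_j$ by multiplying it by a function of $\varphi$ with small
support. Being a polynomial in $\theta$, $\cL(\theta)$ is norm continuous.

Define $X_0$ and $Y_0$ in the same way, with $H$ in place of $E$. Then
$X\subset X_0$ and $Y\subset Y_0$ continuously, and the corresponding norms are
equivalent on functions supported in a fixed disc. Replacing $D_z$ by $0$ gives an
operator $\cL(0)$, which is bounded both from $X$ to $Y$ and from $X_0$ to $Y_0$.
By homogeneity,
$$
 \cL(0)\bigl(r^{i\lambda}V(\varphi)\bigr)=
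 \{r^{i\lambda-2m}\tilde\cP_j(\lambda)V_j,\
   r^{i\lambda-m_{j\sigma\mu}}\tilde\cB_{j\sigma\mu}(\lambda)V\}.
$$
This defines the entire operator-valued function
$$
 \tilde\cL(\lambda)=\{\tilde\cP_j(\lambda),\tilde\cB_{j\sigma\mu}(\lambda)\}:
 \prod_jW^{l+2m}(I_j)\to\prod_jW^l(I_j)\times\mathbb C^{2mN}.
$$
We call $\lambda$ an \emph{eigenvalue} if $\tilde\cL(\lambda)$ has a nontrivial kernel.

A \emph{cut-off function} is a function in $C^\infty(\R^2)$ that is constant near
the origin and independent of $r$ for large $r$. Such functions are multipliers in
all our spaces on plane angles. Fix a radial cut-off function $\psi$ with $\psi=1$
for $r\le1$ and $\psi=0$ for $r\ge2$, and put $\psi_t(y)=\psi(y/t)$. Fix also
$\delta\in(0,1)$ with $\delta<\chi_s<1/\delta$ for all $s$. Then, for $\cL(0)$ and
$\cL(\theta)$ alike,
\begin{equation}\label{eqSupp}
\begin{array}{l}
 \text{if $u=0$ for $r<t$, the image of $u$ vanishes for $r<\delta t$;}\\
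 \text{if $u=0$ for $r>t$, the image of $u$ vanishes for $r>t/\delta$.}
\end{array}
\end{equation}

\section{A priori estimates}\label{sApr}

\subsection{A local estimate in dihedral angles.}
We recall the classical regularity theorem (\cite[\S15]{ADN},
\cite[Chapter 2, \S\S3--5]{LM}). Let $P$ be a properly elliptic operator of order $2m$
with constant coefficients, covered on a hyperplane by operators $B_\mu$ of orders
$m_\mu<2m$. Let $Q'$ and $Q$ be concentric half-balls based on this hyperplane, $Q'$
being the smaller one, and let $\Sigma$ be the base of $Q$. If $U\in W^{2m}(Q)$, then
\begin{equation}\label{classical}
 \|U\|_{W^{l+2m}(Q')}\le c\Bigl(\|PU\|_{W^l(Q)}+
 \sum_\mu\|B_\mu U\|_{W^{l+2m-m_\mu-1/2}(\Sigma)}+\|U\|_{L_2(Q)}\Bigr),
\end{equation}
and the left-hand side is finite whenever the right-hand side is. The same holds for
balls, without the boundary terms.

Put $\Omega_j^t=\Omega_j\cap\{1/t<r<t,\ |z|<t\}$ and $\rho=3/\delta$.

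\begin{lemma}\label{lLoc}
Let $U_j\in W^{2m}(\Omega_j^\rho)$, $f_j\in W^l(\Omega_j^\rho)$, and
$g_{j\sigma\mu}\in W^{l_{j\sigma\mu}}(\Omega_j^\rho)$. Suppose that \eqref{eqP} holds in
$\Omega_j^\rho$ and \eqref{eqB} holds on $\Gamma_{j\sigma}\cap\partial\Omega_j^3$. Then
$U_j\in W^{l+2m}(\Omega_j^2)$ and
\begin{multline*}
 \sum_j\|U_j\|^2_{W^{l+2m}(\Omega_j^2)}\\ \le c\sum_j\Bigl(\|f_j\|^2_{W^l(\Omega_j^\rho)}
 +\sum_{\sigma,\mu}\|g_{j\sigma\mu}\|^2_{W^{l_{j\sigma\mu}}(\Omega_j^\rho)}
 +\|U_j\|^2_{L_2(\Omega_j^\rho)}\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By Condition~\ref{cIn}, the map $(y,z)\mapsto(\cG_sy,z)$ takes
$\Gamma_{j\sigma}\cap\partial\Omega_j^3$ to a compact subset of the open set
$\Omega_{j_s}^\rho$. Hence \eqref{classical} for balls bounds the squared norms of the
nonlocal terms in $W^{l_{j\sigma\mu}-1/2}(\Gamma_{j\sigma}\cap\partial\Omega_j^3)$ by
the right-hand side above. Move these terms to the right in \eqref{eqB}. Then $U_j$
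solves a local problem in $\Omega_j^3$. Cover the closure of $\Omega_j^2$ by finitely
many small balls and half-balls and apply \eqref{classical} again.
\end{proof}

\subsection{Estimates with parameter $\theta$ in plane angles.}
We write $\|u\|_{X(r>\tau)}$ for the norm of $X$ with the integrals restricted to
$r>\tau$, and use similar notation for other norms.

\begin{lemma}\label{lApr}
Let $\theta\in S^{n-3}$. Suppose that each $u_j$ is locally of class $W^{2m}$ in
$\bar K_j\setminus\{0\}$, that $r^{b-2m}u\in L_2$, and that $\cL(\theta)u\in Y$.
Then $u\in X$, and for all $\tau\ge0$
\begin{equation}\label{eqApr}
 \|u\|_{X(r>\tau)}\le c\bigl(\|\cL(\theta)u\|_Y+
 \|r^{b-2m}u\|_{L_2(r>\tau/(2\rho))}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a function $v$ on $K_j$ and $t>0$, put $v^t(y,z)=e^{it(\theta,z)}v(ty)$.
A change of variables gives, for fixed $\kappa>1$ and uniformly in $t$,
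\begin{equation}\label{eqScale}
 t^{2(a-k+1)}\|v^t\|^2_{W^k(\Omega_j^\kappa)}\asymp
 \|v\|^2_{E_a^k(t/\kappa<r<t\kappa)}.
\end{equation}
Here $\asymp$ denotes a two-sided estimate, and the derivatives of order $p$ in $z$
produce the terms with index $p$ in \eqref{eqE}. If
$\cL(\theta)u=\{f_j,g_{j\sigma\mu}\}$, then $u^t$ solves \eqref{eqP}, \eqref{eqB} with
the data $t^{2m}f_j^t$ and $t^{m_{j\sigma\mu}}g^t_{j\sigma\mu}$. Apply
Lemma~\ref{lLoc} to $u^t$ and multiply by $t^{2h}$. Since
$$
 h=a-(l+2m)+1,\qquad h+2m=a-l+1,\qquad h+m_{j\sigma\mu}=a-l_{j\sigma\mu}+1,
$$
formula \eqref{eqScale} turns the result into a bound for $\|u\|^2_{X(t/2<r<2t)}$ by
the squared norms of the data and of $r^{b-2m}u$ over $t/\rho<r<t\rho$. Now sum over
all $t=2^\nu>\tau/2$, $\nu\in\mathbb Z$. The case $\tau=0$ gives $u\in X$.
\end{proof}

\section{The problem with zero parameter in plane angles}\label{sCone}

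\begin{lemma}\label{lCone}
The function $\tilde\cL^{-1}(\lambda)$ is meromorphic, and its poles are exactly the
eigenvalues. If the line $\Im\lambda=h$ contains no eigenvalues, then
$\cL(0):X_0\to Y_0$ is an isomorphism.
\end{lemma}

\begin{proof}
1) The ordinary differential operator $\tilde\cP_j(\lambda)$ has order $2m$. Its leading
coefficient is independent of $\lambda$ and, by ellipticity, does not vanish. Solving
Cauchy problems, we reduce the equation $\tilde\cL(\lambda)V=\Phi$ to a square linear
system of size $2mN$ whose matrix is entire in $\lambda$. The eigenvalues are the
zeros of its determinant $\Delta(\lambda)$. Elsewhere $\tilde\cL^{-1}(\lambda)$ exists
and is holomorphic. We show in 2) that $\Delta\not\equiv0$, so
$\tilde\cL^{-1}(\lambda)$ is meromorphic by Cramer's rule. It has a pole at each
eigenvalue, for otherwise the identity $\tilde\cL^{-1}\tilde\cL=I$ would persist there.

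2) For functions on an arc, put
$$
 \tn V\tn_{k,\lambda}^2=\sum_{p+q\le k}(1+|\lambda|)^{2p}\|V^{(q)}\|_{L_2}^2.
$$
Passing to the coordinates $(\ln r,\varphi)$, we see that
$\|r^{i\lambda-d}V\|_{W^k(\Omega_j^\kappa)}\asymp\tn V\tn_{k,\lambda}$ uniformly on the
line $\Im\lambda=h$, for fixed $d\in\R$ and $\kappa>1$. Let
$\tilde\cP_j(\lambda)V_j=F_j$, and let $G_{j\sigma\mu}\in W^{l_{j\sigma\mu}}(I_j)$ be any
function with the value $\tilde\cB_{j\sigma\mu}(\lambda)V$ at the end of $I_j$
corresponding to $\gamma_{j\sigma}$. Lemma~\ref{lLoc}, applied to
$U=r^{i\lambda}V(\varphi)$, gives on this line
\begin{equation}\label{eqLambda}
 \tn V\tn_{l+2m,\lambda}^2\le c\Bigl(\sum_j\tn F_j\tn_{l,\lambda}^2+
 \sum_{j,\sigma,\mu}\tn G_{j\sigma\mu}\tn_{l_{j\sigma\mu},\lambda}^2+\|V\|^2_{L_2}\Bigr).
\end{equation}
For large $|\lambda|$ the last term is absorbed by the left-hand side. In particular,
$\Delta\not\equiv0$. If the line contains no eigenvalues, then $\tilde\cL^{-1}(\lambda)$
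is bounded on each of its segments, so the last term may be dropped on the whole line.

3) By Plancherel's theorem in the variable $\ln r$, the Mellin transform
$\tilde u(\varphi,\lambda)=\int_0^\infty r^{-i\lambda-1}u\,dr$ maps $H_a^k(K)$
isomorphically onto the space of functions on the line $\Im\lambda=a-k+1$ with
$\int\tn\tilde u\tn_{k,\lambda}^2|d\lambda|<\infty$. Let $u\in X_0$ and
$\{f_j,g_{j\sigma\mu}\}\in Y_0$. The transforms $V$, $F_j$, $G_{j\sigma\mu}$ of $u$,
$r^{2m}f_j$, $r^{m_{j\sigma\mu}}g_{j\sigma\mu}$ are all defined on $\Im\lambda=h$. The
equation $\cL(0)u=\{f_j,g_{j\sigma\mu}\}$ means that they are related as in 2) for
almost all $\lambda$. This determines $V$ uniquely from the data. Integrating
\eqref{eqLambda} without its last term shows that $V$ is indeed the transform of an
element of $X_0$, which depends continuously on the data.
\end{proof}

\section{Construction of a right regularizer}\label{sReg}

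In this section $\theta\in S^{n-3}$ is fixed, and we omit the arguments $(D_y,\theta)$
of differential operators.

\subsection{Local problems in the plane and in a half-plane.}
Let $\Pi_{j\sigma}$ be the half-plane whose boundary contains $\gamma_{j\sigma}$ and which
adjoins $\gamma_{j\sigma}$ from the same side as $K_j$. Put
$W_a^k=\{v:(1+r^2)^{a/2}v\in W^k\}$, and let $W_a^{k-1/2}$ be the corresponding trace
space. On functions vanishing in a fixed neighbourhood of the origin, the norms of
$W_a^k$ and $E_a^k$ are equivalent.

\begin{lemma}\label{lHalf}
The following operators are isomorphisms:
\begin{gather*}
 \cP_j:W_a^{l+2m}(\R^2)\to W_a^l(\R^2),\\
 \{\cP_j,B_{j\sigma\mu}\}:W_a^{l+2m}(\Pi_{j\sigma})\to W_a^l(\Pi_{j\sigma})\times
 \prod_\mu W_a^{l_{j\sigma\mu}-1/2}(\partial\Pi_{j\sigma}).
\end{gather*}
\end{lemma}

\begin{proof}
Without the weight this is classical. The first assertion holds because
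$|\cP_j(\xi,\theta)|\asymp(1+|\xi|)^{2m}$. The second is the half-space theorem for
problems with a parameter \cite[Chapter 1]{AV}. (The Fourier transform along
$\partial\Pi_{j\sigma}$ gives problems on a half-line with nonzero tangential covector
$(\xi_1,\theta)$. They are uniquely solvable by Condition~\ref{cEll}, with uniform
estimates by homogeneity.)

Now let $A$ be either operator, and put $w=(1+\varepsilon^2r^2)^{a/2}$,
$0<\varepsilon<1$. Multiplication by $w$ maps each weighted space isomorphically onto
the unweighted one. Since $|D^\beta w^{\pm1}|\le c_\beta\varepsilon^{|\beta|}w^{\pm1}$,
the operator $wAw^{-1}-A$ has norm $O(\varepsilon)$ in the unweighted spaces. Hence
$wAw^{-1}$ is invertible for small $\varepsilon$.
\end{proof}

\subsection{The nonlocal problem with parameter $\theta$.}

\begin{lemma}\label{lReg}
If $\cL(0):X_0\to Y_0$ is an isomorphism, then there is a bounded operator $R:Y\to X$
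such that $\cL(\theta)R-I$ is compact.
\end{lemma}

\begin{proof}
Let $F\in Y$. Every function constructed below depends linearly and continuously on
$F$. We write $\sim$ for equality up to a compact operator applied to $F$.
Compactness always comes from Lemma~\ref{lComp}.

1) \emph{The vertex.} Put $v=\cL(0)^{-1}F\in X_0$ and $u^1=\psi v\in X$. Since
$u^1=\psi_2u^1$, we have $\cL(\theta)u^1\sim\cL(0)u^1$. Thus
$$
 F-\cL(\theta)u^1\sim F-\cL(0)u^1=:\{f_j,g_{j\sigma\mu}\}\in Y.
$$
The right-hand side equals $\cL(0)((1-\psi)v)$, so by \eqref{eqSupp} it vanishes for
$r<\delta$.

2) \emph{The equations.} In particular, $f_j\in W_a^l(K_j)$. Extend $f_j$ to an element of
$W_a^l(\R^2)$ by applying a Sobolev extension operator for the Lipschitz domain $K_j$
\cite[Chapter VI]{St} to $(1+r^2)^{a/2}f_j$. By Lemma~\ref{lHalf}, solve $\cP_jv_j=f_j$ in
$W_a^{l+2m}(\R^2)$. Put $\zeta=1-\psi_{\delta/2}$ and $u_j^2=\zeta v_j|_{K_j}$. Then
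$u^2\in X$. In $K_j$ we have $\zeta f_j=f_j$, and so
$\cP_ju_j^2=f_j+[\cP_j,\zeta]v_j\sim f_j$. Therefore
$$
 F-\cL(\theta)(u^1+u^2)\sim\{0,g'_{j\sigma\mu}\},\qquad
 g'_{j\sigma\mu}=g_{j\sigma\mu}-\cB_{j\sigma\mu}u^2 .
$$
By \eqref{eqSupp}, the traces $g'_{j\sigma\mu}$ vanish for $r<\delta^2/2$.

3) \emph{The boundary conditions.} Choose a cut-off function $\zeta_{j\sigma}$ that
vanishes near the origin, equals $1$ on $\gamma_{j\sigma}\cap\{r\ge\delta^2/2\}$, and is
supported in a narrow sector around $\gamma_{j\sigma}$. We take the sector so narrow that
its parts in $K_j$ and in $\Pi_{j\sigma}$ coincide, and that it meets neither the other
side of $K_j$ nor any of the rays of Condition~\ref{cIn} lying in $K_j$.

The trace $g'_{j\sigma\mu}$, continued by zero, belongs to
$W_a^{l_{j\sigma\mu}-1/2}(\partial\Pi_{j\sigma})$. Indeed, it is the trace of the product
of $\zeta_{j\sigma}$ and the extension of $g'_{j\sigma\mu}$ to $K_j$. By
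Lemma~\ref{lHalf}, solve
$$
 \cP_jw_{j\sigma}=0\ \text{ in }\Pi_{j\sigma},\qquad
 B_{j\sigma\mu}w_{j\sigma}=g'_{j\sigma\mu}\ \text{ on }\partial\Pi_{j\sigma},
$$
and put $u_j^3=\sum_\sigma\zeta_{j\sigma}w_{j\sigma}$. Then $u^3\in X$, and all nonlocal
terms vanish on $u^3$. Hence
$$
 \cL(\theta)u^3=\Bigl\{\sum_\sigma[\cP_j,\zeta_{j\sigma}]w_{j\sigma},\
 g'_{j\sigma\mu}+[B_{j\sigma\mu},\zeta_{j\sigma}]w_{j\sigma}|_{\gamma_{j\sigma}}\Bigr\}
 \sim\{0,g'_{j\sigma\mu}\}.
$$
Thus $RF=u^1+u^2+u^3$ satisfies $\cL(\theta)RF\sim F$.
\end{proof}

\section{Solvability in plane and dihedral angles}\label{sMain}

\subsection{The Fredholm criterion in plane angles.}

\begin{theorem}\label{thFred}
If the line $\Im\lambda=b+1-2m$ contains no poles of $\tilde\cL^{-1}(\lambda)$, then
$\cL(\theta):X\to Y$ is Fredholm for every $\theta\in S^{n-3}$. Conversely, if
$\cL(\theta)$ is Fredholm for one $\theta\in S^{n-3}$, then this line contains no poles.
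\end{theorem}

\begin{proof}
The operator $T=(\cL(\theta)-\cL(0))\psi:X\to Y$ is compact by Lemma~\ref{lComp}.

1) Suppose that the line contains no poles. By Lemma~\ref{lCone}, $\cL(0):X_0\to Y_0$ is an
isomorphism. By Lemma~\ref{lReg}, the range of $\cL(\theta)$ contains the range of a compact
perturbation of the identity. It is therefore closed and of finite codimension.

Let $\cL(\theta)u=0$, $u\in X$. Then $\cL(0)(\psi u)=-Tu-\cL(\theta)((1-\psi)u)$. Using the
invertibility of $\cL(0)$, and then \eqref{eqApr} with $\tau=1$, we get
\begin{align*}
 \|u\|_X&\le c_1\|\psi u\|_{X_0}+\|(1-\psi)u\|_X
 \le c_2\bigl(\|Tu\|_Y+\|(1-\psi)u\|_X\bigr)\\
 &\le c_3\bigl(\|Tu\|_Y+\|r^{b-2m}u\|_{L_2(r>1/(2\rho))}\bigr).
\end{align*}
The map $u\mapsto r^{b-2m}u$ is compact from $X$ to $L_2(r>1/(2\rho))$. This follows from
Rellich's theorem, since $\|r^au\|_{L_2}\le\|u\|_X$ and $b-2m<a$. Hence the unit ball of
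the kernel is compact, and the kernel is finite-dimensional.

2) Suppose that there is a pole $\lambda$ with $\Im\lambda=h$. By Lemma~\ref{lCone},
$\cL(0)v=0$ for some $v=r^{i\lambda}V(\varphi)\ne0$. Put $u_t=(\psi_t-\psi_{t^2})v$ and let
$t\to0$. The dilation $w\mapsto t^{i\lambda}w(\cdot/t)$ preserves the norm of $X_0$ and
fixes $v$. So all dyadic annuli contribute equally to the $X_0$-norm of $v$, and
$\|u_t\|_X\to\infty$.

On the other hand, $\cL(0)(\psi v)$ is supported in an annulus by \eqref{eqSupp}, and thus
belongs to $Y_0$. By the same scaling, $\|\cL(0)(\psi_tv)\|_{Y_0}$ does not depend on $t$.
Hence $\|\cL(0)u_t\|_Y$ is bounded. The unit vectors $e_t=u_t/\|u_t\|_X$ tend weakly to
zero, because their supports shrink to the origin. Consequently
$\cL(\theta)e_t=\cL(0)e_t+Te_t\to0$ in $Y$. This is impossible for a Fredholm operator.
\end{proof}

\subsection{Unique solvability in dihedral angles.}

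\begin{theorem}\label{thIso}
For fixed $b$ and $a=b+l$, the following statements are equivalent:

{\rm(a)} for some $l$, the operator $\cL$ is Fredholm;

{\rm(b)} for some $l$, all the operators $\cL(\theta)$, $\theta\in S^{n-3}$, are isomorphisms;

{\rm(c)} for every $l$, all the operators $\cL(\theta)$, $\theta\in S^{n-3}$, are isomorphisms;

{\rm(d)} for every $l$, the operator $\cL$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lFour}, we may replace $\cL$ by the operator
$$
 M:L_2(\R^{n-2};X)\to L_2(\R^{n-2};Y),\qquad (Mv)(\eta)=\cL(\eta/|\eta|)v(\eta).
$$

(a)$\Rightarrow$(b). Suppose that $\cL(\theta_0)$ is not invertible. Then either it or its
Hilbert space adjoint is not bounded below. In the first case, take unit vectors $u_\nu$ with
$\cL(\theta_0)u_\nu\to0$. Let $\omega_\nu(\eta)$ be the $L_2$-normalized indicator function of
the set $\{\nu<|\eta|<\nu+1,\ |\eta/|\eta|-\theta_0|<1/\nu\}$. The functions $\omega_\nu u_\nu$
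are orthonormal, and $M(\omega_\nu u_\nu)\to0$ by the continuity of $\cL(\theta)$. So $M$ is not
Fredholm. In the second case the same argument applies to $M^*$, which is multiplication by
$\cL(\eta/|\eta|)^*$.

(b)$\Rightarrow$(c). The line in Theorem~\ref{thFred} does not depend on $l$, so $\cL(\theta)$
is Fredholm for every $l$. By Lemma~\ref{lApr}, its kernel does not depend on $l$, and hence is
trivial. Smooth data with compact support away from the origin have a solution for the value of
$l$ given in (b). By Lemma~\ref{lApr}, this solution belongs to $X$ for every $l$. Such data
are dense in $Y$ and the range is closed, so $\cL(\theta)$ is onto.

(c)$\Rightarrow$(d). The function $\cL(\theta)^{-1}$ is continuous on the compact set
$S^{n-3}$. Multiplication by $\cL(\eta/|\eta|)^{-1}$ is therefore a bounded inverse of $M$.

The implication (d)$\Rightarrow$(a) is trivial.
\end{proof}

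\begin{theorem}\label{thSuff}
Let the line $\Im\lambda=b+1-2m$ contain no poles of $\tilde\cL^{-1}(\lambda)$. Assume that,
for $l=0$, the operator $\cL(\theta)$ is injective for all $\theta\in S^{n-3}$ and surjective
for at least one $\theta$ in each connected component of $S^{n-3}$. Then $\cL$ is an
isomorphism for every $l$.
\end{theorem}

\begin{proof}
Take $l=0$. By Theorem~\ref{thFred}, the operators $\cL(\theta)$ form a continuous Fredholm
family. The index is constant on each component, hence zero. So statement (b) of
Theorem~\ref{thIso} holds.
\end{proof}

\section{An example in a three-dimensional dihedral angle}\label{sEx}

Theorem~9.2 of \cite{G} asks for surjectivity at a single $\theta_0$, and its proof uses
continuation in $\theta$. For $n\ge4$ the sphere is connected, and this is the hypothesis of
Theorem~\ref{thSuff}. For $n=3$ the sphere is $\{-1,1\}$, and we now show that one point is
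not enough. (The application in \cite[\S10]{G} is unaffected, since there $\cL(\theta)$ does
not depend on $\theta$.) Nothing above relies on this section.

Let $n=3$, $N=m=1$, $l=b=0$, and $K=\{y_1>0,\ y_2>0\}$. Consider the problem
$$
 -\triangle U=f,\qquad
 (\varepsilon\partial_{y_2}+\partial_{y_1}-D_z)U|_{y_2=0}=g_1,\qquad U|_{y_1=0}=g_2 ,
$$
and denote its operators in $K$ by $\cL_\varepsilon(\theta)$. Condition~\ref{cEll} holds for
$0<\varepsilon<1$, because $-\varepsilon|(\xi,\eta)|+i\xi-\eta\ne0$ for real $(\xi,\eta)\ne0$.
For $\varepsilon=0$ we have
$$
 \cL_0(\theta)=\operatorname{diag}(I,T_\theta,I)\,\mathcal D,\qquad
 T_\theta=\frac d{dy_1}-\theta:\ E_0^{3/2}\to E_0^{1/2},
$$
where $\mathcal D:E_0^2(K)\to L_2(K)\times E_0^{3/2}\times E_0^{3/2}$ is the operator of the
Dirichlet problem for $-\triangle+1$.

The operator $\mathcal D$ is an isomorphism. The corresponding eigenvalues are
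$\pm2i,\pm4i,\dots$, while $h=-1$, so $\mathcal D$ is Fredholm by Theorem~\ref{thFred}.
Integration by parts shows that it is injective. Boundary data can be lifted to $E_0^2(K)$,
so it remains to solve the problem with zero boundary data and $f\in C_0^\infty(K)$. Extend
$f$ oddly in $y_1$ and $y_2$ and solve the equation in $\R^2$. The solution is a Schwartz
function, odd in both variables, and therefore lies in $E_0^2(K)$.

For $k=1,2$, the space $E_0^{k-1/2}$ on the ray $\{y_1>0,\ y_2=0\}$ consists of the elements
of $W^{k-1/2}(\R)$ that vanish for $y_1<0$. One inclusion follows by cutting off in $\varphi$.
For the other, extend such an element to $w\in W^k(\{y_2>0\})$, with $\partial_{y_2}w=0$ on
the axis if $k=2$. The derivatives of $w$ of order less than $k$ then vanish on the negative
half-axis. Friedrichs' inequality on the semicircles $r=\mathrm{const}$ gives
$r^{|\alpha|-k}D^\alpha w\in L_2$ for $|\alpha|\le k$, as required.

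On the whole line, $T_{\pm1}:W^{3/2}(\R)\to W^{1/2}(\R)$ are isomorphisms, with
$$
 T_{-1}^{-1}g=\int_{-\infty}^{y_1}e^{t-y_1}g(t)\,dt,\qquad
 T_1^{-1}g=-\int_{y_1}^\infty e^{y_1-t}g(t)\,dt .
$$
Let $g$ vanish for $y_1<0$. Then $T_{-1}^{-1}g$ vanishes there too, whereas $T_1^{-1}g$ does
so if and only if $\int_0^\infty e^{-t}g\,dt=0$. Thus $\cL_0(-1)$ is an isomorphism, and
$\cL_0(1)$ is an injective Fredholm operator of index $-1$.

Both properties persist for small $\varepsilon>0$. For such $\varepsilon$ the line
$\Im\lambda=h$ contains no poles, by Theorem~\ref{thFred}. So all the hypotheses of
\cite[Theorem~9.2]{G} hold with $\theta_0=-1$. Nevertheless, by Theorem~\ref{thIso}, the
operator $\cL$ is not even Fredholm.

\appendix
\section{Two lemmas on weighted spaces}

\begin{lemma}\label{lComp}
Let $K$ be an angle, $\theta\in S^{n-3}$, and let $A(D)$ be a homogeneous operator of order
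$d\le k$ with constant coefficients. If $\zeta$ is a cut-off function, then
$$
 [A(D_y,\theta),\zeta]\qquad\text{and}\qquad\bigl(A(D_y,\theta)-A(D_y,0)\bigr)\psi_t
$$
are compact operators from $E_a^k(K)$ to $E_a^{k-d}(K)$. If $\zeta$ vanishes near the origin,
the commutator is also compact from $W_a^k(K)$ to $E_a^{k-d}(K)$. The operator
$(\cL(\theta)-\cL(0))\psi_t:X\to Y$ is compact.
\end{lemma}

\begin{proof}
Both operators are sums of terms $q(y)D_y^\alpha$, where $|\alpha|<d$, $q\in C^\infty(\R^2)$,
and $D^\beta q=O((1+r)^{-1-|\beta|})$ for all $\beta$. So it suffices to show that
multiplication by $q$ is compact from $E_a^{k+1}$ to $E_a^k$ for every $k\ge0$.

The weight with indices $(\alpha,p)$ in the norm of $E_a^k$ is $r^2$ times the weight with the
same indices in $E_a^{k+1}$. It also equals the weight with indices $(\alpha,p+1)$ in
$E_a^{k+1}$. We use the first fact near the origin, and the second, together with the decay
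of $q$, near infinity. This gives
$$
 \|qu\|_{E_a^k(r<\varepsilon)}+\|qu\|_{E_a^k(r>1/\varepsilon)}\le
 c\,\varepsilon\|u\|_{E_a^{k+1}(K)}\qquad(0<\varepsilon<1).
$$
On $\varepsilon<r<1/\varepsilon$ Rellich's theorem applies, and compactness follows.

If $\zeta$ vanishes near the origin, then $[A,\zeta]=[A,\zeta](1-\psi_t)$ for small $t$, and
multiplication by $1-\psi_t$ is bounded from $W_a^k$ to $E_a^k$. The last assertion follows
because composition with $\cG_s$ and taking traces are bounded operations.
\end{proof}

\begin{lemma}\label{lFour}
There are isomorphisms of the domain and the target space of $\cL$ onto $L_2(\R^{n-2};X)$ and
$L_2(\R^{n-2};Y)$ that transform $\cL$ into multiplication by $\cL(\eta/|\eta|)$.
\end{lemma}

\begin{proof}
Let $\hat U(y,\eta)$ be the Fourier transform of $U$ in $z$, and put
$$
 (\cF_kU)(y,\eta)=|\eta|^{k-a-1}\hat U(y/|\eta|,\eta).
$$
By Plancherel's theorem and a dilation in $y$,
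\begin{align*}
 \|U\|^2_{H_a^k(\Omega)}&\asymp\sum_{|\alpha|+p\le k}\int|\eta|^{2p}\int_K
 r^{2(a-k+|\alpha|+p)}|D_y^\alpha\hat U|^2dy\,d\eta\\
 &=\int\|\cF_kU(\cdot,\eta)\|^2_{E_a^k(K)}d\eta .
\end{align*}
Thus $\cF_k$ is an isomorphism of $H_a^k(\Omega)$ onto $L_2(\R^{n-2};E_a^k(K))$. For $k\ge1$,
the trace of $U$ on a side $\Gamma=\gamma\times\R^{n-2}$ vanishes if and only if the trace of
$\cF_kU(\cdot,\eta)$ on $\gamma$ vanishes for almost all $\eta$. Passing to quotients, we get an
isomorphism of $H_a^{k-1/2}(\Gamma)$ onto $L_2(\R^{n-2};E_a^{k-1/2}(\gamma))$. Finally, $\cF_k$
commutes with composition with $\cG_s$, and
$\cF_{k-d}A(D)=A(D_y,\eta/|\eta|)\cF_k$ for every homogeneous operator $A$ of order $d\le k$
with constant coefficients.
\end{proof}

\end{document}
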